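\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\rn}{\mathbb R^n}

\begin{document}

\title[The Maz'ya--Shaposhnikova formula in Orlicz spaces]{A short proof of the Maz'ya--Shaposhnikova formula in fractional Orlicz--Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberico, Cianchi, Pick and Slav\'ikov\'a computed the limit as $s\to0^+$ of the fractional Orlicz--Sobolev modular for Young functions satisfying the $\Delta_2$-condition. A short proof of their theorem is given, which needs neither a Hardy inequality nor an approximation argument. Once the double integral is reduced by symmetry to the pairs with $|u(y)|\le |u(x)|$, Fatou's lemma and dominated convergence suffice. As a complement, the formula is shown to hold for all admissible functions exactly when the $\Delta_2$-condition holds near zero.
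\end{abstract}

\maketitle

\section{Introduction and main results}

The Gagliardo--Slobodeckij seminorms of order $s\in(0,1)$ are linked to the Sobolev and Lebesgue norms through limits, taken after a normalization. This was shown by Bourgain, Brezis and Mironescu \cite{BBM} at the endpoint $s=1$, and by Maz'ya and Shaposhnikova \cite{MS} at the endpoint $s=0$. The latter result reads
\begin{equation}\label{MS}
\lim_{s\to0^+}s\int_{\rn}\int_{\rn}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy=\frac{2n\omega_n}{p}\int_{\rn}|u(x)|^p\,dx\,,
\end{equation}
where $p\ge1$, the function $u$ vanishes at infinity and has a finite seminorm of some order, and $\omega_n$ is the volume of the unit ball.

This note concerns the version of \eqref{MS} in which $t^p$ is replaced by a Young function, that is, a convex function $A\colon[0,\infty)\to[0,\infty)$ with $A(0)=0$. For $s\in(0,1)$ and measurable $u\colon\rn\to\R$, set
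\[
J_s(u)=\int_{\rn}\int_{\rn}A\left(\frac{|u(x)-u(y)|}{|x-y|^s}\right)\frac{dx\,dy}{|x-y|^n}\,.
\]
We write $u\in V^{s,A}_d(\rn)$ if $J_s(u)<\infty$ and
\begin{equation}\label{decay}
|\{|u|>\delta\}|<\infty\qquad\text{for every $\delta>0$,}
\end{equation}
where $|\cdot|$ stands for Lebesgue measure. The limit involves the function
\[
\overline A(t)=\int_0^t\frac{A(\tau)}{\tau}\,d\tau\qquad\text{for $t\ge0$.}
\]
Since $A(t)/t$ is non-decreasing, $\overline A$ is finite and continuous, and $\overline A\le A$. One says that $A$ satisfies the $\Delta_2$-condition if, for some constant $c$,
\begin{equation}\label{delta2}
A(2t)\le cA(t)
\end{equation}
for all $t\ge0$. The condition is said to hold near zero if \eqref{delta2} is only required on some interval $[0,t_0]$ with $t_0>0$.

Under the $\Delta_2$-condition, Capolli, Maione, Salort and Vecchi \cite{CMSV} estimated the lower and upper limits of $sJ_s(u)$. The exact limit was found by Alberico, Cianchi, Pick and Slav\'ikov\'a \cite[Theorem 1.1]{ACPS}. Our purpose is to give a short proof of their result.

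\begin{theorem}\label{main}
Let $n\in\N$, and let $A$ be a Young function that satisfies the $\Delta_2$-condition. For every $u\in\bigcup_{s\in(0,1)}V^{s,A}_d(\rn)$,
\begin{equation}\label{limit}
\lim_{s\to0^+}sJ_s(u)=2n\omega_n\int_{\rn}\overline A(|u(x)|)\,dx\,,
\end{equation}
whether the right-hand side is finite or not.
\end{theorem}

The choice $A(t)=t^p$ gives back \eqref{MS}. In the February 2020 preprint of \cite{ACPS}, the constant in \eqref{limit} is printed as $2\omega_n/n$. This is a slip in the passage to polar coordinates, where the area $n\omega_n$ of the unit sphere should appear.

The proof in \cite{ACPS} follows the scheme of \cite{MS}, as does that of the magnetic version in \cite{MSV}. It treats the lower and the upper limit separately, and cuts $\rn\times\rn$ into several regions according to the sizes of $|x|$, $|y|$ and $|x-y|$. The error terms are controlled by a fractional Orlicz--Hardy inequality from \cite{ACPS2} and by estimates involving a Matuszewska--Orlicz index. For powers, shorter arguments are known. One discards the pairs at bounded distance, checks the formula for compactly supported functions, and concludes by density and Minkowski's inequality; see \cite{DDGP,P}, and also \cite{HP}. That route starts from $u\in L^p(\rn)$, whereas Theorem~\ref{main} assumes no integrability of $u$. The proof in Section~\ref{S:main} works directly with $u$. A single pointwise limit yields both the lower and the upper bound, and covers the case of an infinite right-hand side.

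In \cite[Theorem 1.2]{ACPS} it is shown that \eqref{limit} can fail if $A(t)=e^{-1/t^\gamma}$ for small $t$, with $\gamma>1$. Our proof uses the $\Delta_2$-condition only in its last step, and this leads to the exact condition on $A$. We are not aware of an earlier statement of it.

\begin{theorem}\label{sharp}
Let $n\in\N$, and let $A$ be a Young function.

{\rm (i)} If $A$ satisfies the $\Delta_2$-condition near zero, then \eqref{limit} holds for every $u\in\bigcup_{s\in(0,1)}V^{s,A}_d(\rn)$.

{\rm (ii)} Otherwise, there is a function $u\in\bigcap_{s\in(0,1)}V^{s,A}_d(\rn)$ such that
\[
\int_{\rn}A(|u(x)|)\,dx<\infty\qquad\text{and}\qquad\lim_{s\to0^+}sJ_s(u)=\infty\,.
\]
\end{theorem}

Part (ii) contains \cite[Theorem 1.2]{ACPS}. Theorem~\ref{sharp} plays no role in the proof of Theorem~\ref{main}. For the limit as $s\to1^-$ in the Orlicz setting we refer to \cite{FBS} and the references therein.

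\section{Proof of Theorem \ref{main}}\label{S:main}

The removal of the pairs at bounded distance, and identity \eqref{polar} below, already occur in \cite{ACPS}. So does the familiar device of halving a symmetric integral, which is applied there to the region $|y|\ge|x|$. The simplification comes from halving it according to the size of $|u|$ instead. The inner integral is then dominated by a function of $|u(x)|$ alone.

\begin{proof}[Proof of Theorem \ref{main}]
Polar coordinates and the substitution $\tau=tr^{-s}$ give
\begin{equation}\label{polar}
s\int_{\{|x-y|>1\}}A\left(\frac{t}{|x-y|^s}\right)\frac{dy}{|x-y|^n}
=n\omega_n\,s\int_1^\infty A(tr^{-s})\,\frac{dr}{r}=n\omega_n\overline A(t)
\end{equation}
for $x\in\rn$ and $t\ge0$. Let $w(x,y)$ equal $1$, $\frac12$ or $0$ according as $|u(y)|$ is smaller than, equal to, or larger than $|u(x)|$, and set
\[
F_s(x)=s\int_{\{|x-y|>1\}}w(x,y)\,A\left(\frac{|u(x)-u(y)|}{|x-y|^s}\right)\frac{dy}{|x-y|^n}\,.
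\]
Fix $\sigma\in(0,1)$ with $J_\sigma(u)<\infty$, and let $s<\sigma$. The pairs with $|x-y|\le1$ contribute at most $J_\sigma(u)$ to $J_s(u)$, because $A$ is non-decreasing. Since $w(x,y)+w(y,x)=1$ and the integrand of $J_s(u)$ is symmetric,
\begin{equation}\label{reduction}
2\int_{\rn}F_s(x)\,dx\le sJ_s(u)\le2\int_{\rn}F_s(x)\,dx+sJ_\sigma(u)\,.
\end{equation}
Wherever $w(x,y)\ne0$ we have $|u(x)-u(y)|\le2|u(x)|$. Hence, by \eqref{polar},
\begin{equation}\label{domination}
0\le F_s(x)\le n\omega_n\overline A(2|u(x)|)\,.
\end{equation}

We claim that
\begin{equation}\label{pointwise}
\lim_{s\to0^+}F_s(x)=n\omega_n\overline A(|u(x)|)\qquad\text{for every $x\in\rn$.}
\end{equation}
By \eqref{domination} we may assume that $t=|u(x)|>0$. Let $\delta\in(0,t)$. The set $E=\{|u|>\delta\}$ has finite measure by \eqref{decay}. For $y\notin E$, we have $w(x,y)=1$ and $t-\delta\le|u(x)-u(y)|\le t+\delta$. The points $y\in E$ contribute at most $sA(2t)|E|$ to $F_s(x)$, and also to the left-hand side of \eqref{polar} with $t-\delta$ in place of $t$, since both integrands are bounded by $A(2t)$. Therefore
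\[
n\omega_n\overline A(t-\delta)-sA(2t)|E|\le F_s(x)\le n\omega_n\overline A(t+\delta)+sA(2t)|E|\,.
\]
Letting $s\to0^+$ and then $\delta\to0^+$ proves \eqref{pointwise}.

If $\int_{\rn}\overline A(|u|)\,dx=\infty$, then \eqref{limit} follows from \eqref{reduction}, \eqref{pointwise} and Fatou's lemma. Otherwise, the right-hand side of \eqref{domination} is integrable, since \eqref{delta2} gives $\overline A(2t)=\int_0^tA(2\tau)\frac{d\tau}{\tau}\le c\,\overline A(t)$. Then \eqref{limit} follows from \eqref{reduction}, \eqref{pointwise} and dominated convergence.
\end{proof}

\begin{remark}\label{rem}
For an arbitrary Young function $A$ and $u\in\bigcup_{s\in(0,1)}V^{s,A}_d(\rn)$, the same proof gives \eqref{limit} whenever $\int_{\rn}\overline A(|u|)\,dx=\infty$ or $\int_{\rn}\overline A(2|u|)\,dx<\infty$. A hypothesis of the latter kind appears in \cite{FBS} for the limit as $s\to1^-$.
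\end{remark}

\section{Proof of Theorem \ref{sharp}}

Part (i) rests on the fact that the finiteness of one modular $J_\sigma(u)$ controls the large values of $u$. In part (ii), as in the example of \cite{ACPS}, the divergence is caused by opposite values of $u$ at distant points. We produce them by summing disjoint bumps, which is the classical way of proving the necessity of a $\Delta_2$-condition. Separated bumps are also used in \cite{DDGP}, to obtain necessary conditions on kernels.

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let \eqref{delta2} hold on $[0,t_0]$, and let $u\in V^{\sigma,A}_d(\rn)$. By Remark~\ref{rem}, it suffices to show that $\overline A(2|u|)$ is integrable if $\overline A(|u|)$ is. Define $r>0$ by $r^\sigma=\frac14$. By \eqref{decay}, there is $M>t_0$ such that $|\{|u|>M/2\}|\le\omega_nr^n/2$.

On $\{|u|\le t_0\}$ we have $\overline A(2|u|)\le c\,\overline A(|u|)$. The set $\{t_0<|u|\le M\}$ has finite measure, and $\overline A(2|u|)$ is bounded on it. Finally, let $|u(x)|>M$. The points $y$ with $|x-y|<r$ and $|u(y)|\le M/2$ form a set of measure at least $\omega_nr^n/2$, on which $|u(x)-u(y)|\,|x-y|^{-\sigma}\ge2|u(x)|$. Thus
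\[
\frac{\omega_n}{2}\int_{\{|u|>M\}}A(2|u(x)|)\,dx\le J_\sigma(u)<\infty\,.
\]
Since $\overline A\le A$, part (i) follows.

\smallskip
(ii) Now $A(t)>0$ for $t>0$, since otherwise $A$ would vanish near zero and satisfy \eqref{delta2} there. Moreover, the quotient $A(\frac32t)/A(t)$ is unbounded as $t\to0^+$, since a bound for it, applied twice, would give \eqref{delta2} near zero. Hence we can choose positive numbers $t_k\to0$ with
\begin{equation}\label{tk}
A(\tfrac32t_k)\ge4^kA(t_k)\qquad\text{and}\qquad k^nA(t_k)\le2^{-k}\qquad\text{for $k\in\N$,}
\end{equation}
and then positive integers $N_k$ with
\begin{equation}\label{Nk}
2^{-k}\le N_kk^nA(t_k)\le2^{1-k}\,.
\end{equation}
Let $B$ be the ball of diameter $1$ centered at $0$. Fix a Lipschitz function $\phi\colon\rn\to[-1,1]$ that vanishes outside $B$ and equals $\pm1$ on two balls $B_\pm\subset B$. Choose points $z_{k,j}$, for $k\in\N$ and $1\le j\le N_k$, so that the balls $z_{k,j}+kB$ are pairwise disjoint, and define
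\[
u_{k,j}(x)=t_k\,\phi\Big(\frac{x-z_{k,j}}{k}\Big)\,,\qquad u=\sum_{k,j}u_{k,j}\,.
\]
Then $u$ satisfies \eqref{decay} because $t_k\to0$, and $\int_{\rn}A(|u|)\,dx<\infty$ by \eqref{Nk}.

Let $s\in(0,1)$. We check that $J_s(u)<\infty$. There is a constant $L$ such that $|\phi(x)-\phi(y)|\le L\min\{|x-y|,1\}$, and this difference vanishes unless $x$ or $y$ lies in $B$. So, for $t\ge0$,
\[
J_s(t\phi)\le2n\omega_n|B|\int_0^\infty A\big(Lt\min\{r^{1-s},r^{-s}\}\big)\frac{dr}{r}=C\,\overline A(Lt)\le C A(Lt)\,,
\]
where $C=\frac{2n\omega_n|B|}{s(1-s)}$. For given $x$ and $y$, at most two of the differences $u_{k,j}(x)-u_{k,j}(y)$ are nonzero. Hence $|u(x)-u(y)|\le2\max_{k,j}|u_{k,j}(x)-u_{k,j}(y)|$, and a change of variables yields
\[
J_s(u)\le\sum_{k,j}J_s(2u_{k,j})=\sum_kN_kk^nJ_s(2k^{-s}t_k\phi)\le C\sum_kN_kk^nA(2Lk^{-s}t_k)\,.
\]
The last series converges by \eqref{Nk}, since $2Lk^{-s}\le1$ for large $k$.

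To bound $J_s(u)$ from below, take $k=\lceil1/s\rceil$. As $k^s\to1$ when $s\to0^+$, we have $2k^{-s}\ge\frac32$ for small $s$. Keep only the pairs with $x\in z_{k,j}+kB_+$ and $y\in z_{k,j}+kB_-$ for some $j$. For these, $|u(x)-u(y)|=2t_k$ and $|x-y|\le k$. By \eqref{tk} and \eqref{Nk},
\[
sJ_s(u)\ge s\,|B_+|\,|B_-|\,N_kk^nA(2k^{-s}t_k)\ge|B_+|\,|B_-|\,s\,2^{1/s}
\]
for small $s$, and the right-hand side tends to $\infty$ as $s\to0^+$.
\end{proof}

\end{document}
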